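\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\prt}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}
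\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title{What can one make out of cardboard?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random reflections, Lambertian billiards, rough boundaries, complete positivity, Venetian blinds}
\subjclass[2020]{60J05, 60G09, 37C83, 28A75, 78A05}

\begin{document}

\begin{abstract}
A wall made of Lambertian material need not look Lambertian if it is microscopically rough. We find all reflection laws that arise in this way, in every dimension. They are exactly the laws under which the direction to the source and the direction of the reflected ray are conditionally independent and identically distributed. Each such law can be attained with convergence of whole trajectories and, in dimensions three and higher, by walls that are topological spheres. It follows that a matte wall can reflect half of the light like a mirror, but no more, and that microscopic roughness never increases the transmission of a matte tube.
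\end{abstract}

\maketitle

\section{Introduction}

This article is about matte surfaces of arbitrary microscopic shape. As in the paper of Burdzy and Tadi\'c \cite{BT}, ``cardboard'' stands for a material that absorbs no light and sends every ray off in a fresh random direction, chosen according to Lambert's cosine law. It was shown in \cite{BT} that a long straight tube collimates light in the plane, while the three-dimensional tube considered there does not. That work was offered as a first step towards Lambertian reflections in fractal domains. A basic problem in this program is to say what becomes of the reflection law when the wall acquires finer and finer detail.

We solve this problem for walls that approach the boundary of a convex domain, in every dimension and with no periodicity assumption. Let $V$ point from the wall to where the ray came from, and let $V'$ point to where it goes. We will show that a reflection law can be made out of cardboard if and only if $(V,V')$ is a mixture of i.i.d.\ pairs.

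The corresponding problem for microscopic \emph{mirrors} was solved by Plakhov \cite{P1,P2} and, in the plane, by Angel, Burdzy and Sheffield \cite{ABS}. There the only restrictions are reversibility and preservation of the cosine measure. For matte microstructure we know only of results on particular geometries, such as the model of Oren and Nayar \cite{ON} and the simulations of rough pores in \cite{MC,RZBK}. The theory of Lambertian billiards in a fixed domain is due to Comets, Popov, Sch\"utz and Vachkovskaia \cite{CPSV1,CPSV2}.

To prove necessity we split the trajectory at its ``deepest'' reflection point. This is the idea behind the Wiener--Hopf factorization. Its finite-dimensional counterpart is the known fact that the inverse of a nonsingular symmetric $M$-matrix is completely positive (see \cite{BSM} for these notions). To prove sufficiency we line the wall with pinhole cavities, as is done for mirrors in \cite{ABS,P2}. A bare matte cavity would erase all memory of the incoming direction. We fill it with a ``fog'' of small balls which is transparent along some lines and opaque along all others, and this makes one cavity act as several insulated ones. The fog comes from the Venetian blind construction behind the theorems of Davies \cite{Da} and Falconer \cite{Fa}, which Burdzy and Kulczycki \cite{BK} applied to mirrors.

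Section \ref{s:model} describes the model and states the results. Section \ref{s:review} collects standard facts on Lambertian billiards. Necessity and its consequences are proved in Section \ref{s:nec}, and the walls are built in Section \ref{s:suf}.

\section{The model and main results}\label{s:model}

Let $d\ge2$, let $\Sp$ be the unit sphere in $\R^d$, and let $\sigma$ be $(d-1)$-dimensional Hausdorff measure. We call a bounded open set $\Omega$ \emph{admissible} if $\sigma(\prt\Omega)<\infty$ and, near every boundary point outside a closed $\sigma$-null set, $\Omega$ is the region on one side of a Lipschitz graph. The inward normal $n(z)$ then exists for $\sigma$-a.e.\ $z\in\prt\Omega$. In the \emph{Lambertian billiard} in $\Omega$, a ray that hits $z$ leaves in a direction with distribution
\[
\lambda_z(dv)=\gamma\,(v\cdot n(z))^+\,dv,
\]
independently of the past; $\gamma=\gamma(d)$ is the normalizing constant. This is the usual cosine law. It agrees with the law in \cite{BT} for $d=2$, but the three-dimensional model in \cite{BT} uses a different angular density.

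Fix a bounded convex open set $D$, scaled so that $\sigma(\prt D)=1$. Let
\[
M=\prt D\times\Sp,\qquad \mu(dx,dv)=\sigma(dx)\lambda_x(dv).
\]
A ray leaving $x$ with velocity $v$ and a ray arriving at $x$ with velocity $-v$ will both be recorded as $(x,v)$. A ray that leaves along $\xi=(x,v)$ arrives along $T\xi=(y,-v)$, where $y$ is the other end of the chord. The map $T$ is an involution preserving $\mu$.

\begin{defin}
A \emph{reflection law} is a measurable family $(\rho_x)_{x\in\prt D}$ of probability measures on $\Sp\times\Sp$ such that both marginals of $\rho_x$ are $\lambda_x$, for a.e.\ $x$. It is \emph{completely positive} if there is a probability kernel $Q_x$ from $\prt D$ to the space $\cP(\Sp)$ of probability measures on $\Sp$ such that
\begin{equation}\label{e:cp}
\rho_x=\int_{\cP(\Sp)}\nu\otimes\nu\;Q_x(d\nu)\qquad\text{for $\sigma$-a.e.\ }x.
\end{equation}
\end{defin}

We identify a reflection law with the distribution $\rho$ on $M\times M$ of $((x,v),(x,v'))$, where $x$ has law $\sigma$ and $(v,v')$ has law $\rho_x$. The \emph{billiard in $D$ with law $\rho$} is the sequence $\xi_1,\xi_1',\xi_2,\xi_2',\dots$ in which $\xi_j'$ is drawn from $\rho$ conditioned on the first coordinate being $\xi_j$, and $\xi_{j+1}=T\xi_j'$. Three examples are Lambertian reflection, $\rho_x=\lambda_x\otimes\lambda_x$; retroreflection, $v'=v$; and specular reflection, $v'=v^*:=2(v\cdot n(x))n(x)-v$.

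Now let $\Omega\supset D$ be admissible, and watch the Lambertian billiard in $\Omega$ from inside $D$. The ray leaves $D$ along some $\xi_1\in M$, reflects one or more times from $\prt\Omega$, and reenters along $\xi_1'\in M$. It leaves again along $\xi_2=T\xi_1'$, and so on. Let $\rho_\Omega$ be the law of $(\xi_1,\xi_1')$ when $\xi_1$ has law $\mu$. A \emph{roughening} of $D$ is a uniformly bounded sequence of admissible sets $\Omega_k\supset D$ with $\vol(\Omega_k\setminus D)\to0$.

\begin{thm}\label{t:main}
Let $d\ge 2$.
\begin{enumerate}[(i)]
\item For every roughening $(\Omega_k)$, the sequence $\rho_{\Omega_k}$ is weakly relatively compact, and each of its limit points is a completely positive reflection law.
\item For every completely positive reflection law $\rho$ there is a roughening $(\Omega_k)$, with $\Omega_k$ contained in the $1/k$-neighborhood of $D$, such that the following holds. If the law of $\xi_1$ is fixed and absolutely continuous with respect to $\mu$, then the sequence $(\xi_1,\xi_1',\xi_2,\xi_2',\dots)$ generated by $\Omega_k$ converges in distribution to the billiard in $D$ with law $\rho$. In particular, $\rho_{\Omega_k}\to\rho$.

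If $d\geq3$, one can take $\Omega_k=\chi_k(D)$, where $\chi_k$ are homeomorphisms of $\R^d$ converging uniformly to the identity.
\end{enumerate}
\end{thm}

The theorem tells us how good a mirror can be made of cardboard.

\begin{corol}\label{c:mirror}
A completely positive law satisfies $\rho_x(v'=v^*)\le\rho_x(v'=v)$, and hence $\rho_x(v'=v^*)\le1/2$, for a.e.\ $x$. The mixture of retroreflection, specular reflection and Lambertian reflection with weights $p_1,p_2,p_3$ is the limit of a roughening if and only if $p_2\le p_1$.
\end{corol}

Thus Maxwell's boundary condition, for which $p_1=0$ and $p_2>0$, never arises from a matte wall.

The next result concerns transport along tubes. Let $F_0,F_1\subset\prt D$ be disjoint Borel sets, for example the two ends of a cylinder. Inject light along the rays leaving $F_1$, with intensity $\mu$, and stop each ray when it first arrives at $F_0\cup F_1$. Let $\tau(\rho)$ be the amount of light stopped at $F_0$.

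\begin{corol}\label{c:tube}
Among all limits $\rho$ of roughenings, the transmission $\tau(\rho)$ is largest for Lambertian reflection, that is, for the smooth wall.
\end{corol}

The effect of roughness on such fluxes was investigated numerically in \cite{MC} and \cite{RZBK}, with different conclusions.

\section{Review of Lambertian billiards}\label{s:review}

\subsection{Lines and chords}

An oriented line $\ell$ is given by its direction $v\in\Sp$ and a point $y\in v^\perp$. We let $m(d\ell)=\gamma\,dv\,dy$. All sets of lines below are invariant under reversal of orientation. The set of lines meeting a set $K$ is denoted by $[K]$. By Fubini's theorem,
\begin{equation}\label{e:vol}
\int \operatorname{length}(\ell\cap A)\,m(d\ell)=\gamma\,\sigma(\Sp)\vol(A).
\end{equation}

A \emph{chord} of an admissible set $\Omega$ is an oriented component of $\ell\cap\Omega$. Let $c(z,v)$ be the chord starting at $z\in\prt\Omega$ in direction $v$. The area formula, applied to the projection of $\prt\Omega$ on $v^\perp$, gives the classical identity
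\begin{equation}\label{e:santalo}
\int_{\prt\Omega}\int_\Sp F(c(z,v))\,\lambda_z(dv)\,\sigma(dz)=\int\sum_{\text{chords }c\subset\ell}F(c)\;m(d\ell),\qquad F\ge0 .
\end{equation}

Let $\Omega\supset D$ be admissible and put $W=\prt\Omega$. We call a chord of $\Omega$ \emph{hidden} if it misses $D$. For a ray leaving $z\in W$, let $P(z,dz')$ be the probability that it follows a hidden chord ending in $dz'$, and let $e(z,d\xi)$ be the probability that it enters $D$ along $d\xi$ before the next reflection. Then $\kappa:=e\1=1-P\1$. For $\xi=(x,v)\in M$, let $z(\xi)$ be the first point of $W$ on the half-line $\{x-tv:t\ge0\}$. Since $D$ is convex, each line in $[D]$ carries exactly one chord of $\Omega$ that meets $D$. So \eqref{e:santalo}, applied to $D$ and to $\Omega$, shows that
\begin{equation}\label{e:rev}
\sigma(dz)\,e(z,d\xi)=\mu(d\xi)\,\delta_{z(\xi)}(dz),\qquad \sigma(dz)P(z,dz')=\sigma(dz')P(z',dz).
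\end{equation}
The probability that a ray leaving $D$ with law $\mu$ makes more than $j$ reflections without returning is $\int\kappa P^j\1\,d\sigma=\int P^j\1\,d\sigma-\int P^{j+1}\1\,d\sigma$. This tends to $0$, so the ray returns a.s., and
\begin{equation}\label{e:paths}
\rho_\Omega(d\xi,d\xi')=\sum_{j\ge1}\int_{W^j}\sigma(dz_1)\,e(z_1,d\xi)\,P(z_1,dz_2)\cdots P(z_{j-1},dz_j)\,e(z_j,d\xi').
\end{equation}
By \eqref{e:rev}, $\rho_\Omega$ is symmetric, so both of its marginals are $\mu$.

\subsection{Dirichlet principle}

For a bounded function $g$ on $M$, let $S_\Omega g(\xi)=\E[g(\xi_1')\mid\xi_1=\xi]$. The operator $S_\Omega$ is symmetric and is a contraction on every $L^p(\mu)$. We have
\begin{equation}\label{e:u}
S_\Omega g(\xi)=u_g(z(\xi)),\qquad\text{where }u_g=\sum_{j\ge0}P^jeg\quad\text{and}\quad |u_g|\le\sup|g|.
\end{equation}
For a bounded function $\varphi$ on $W$, let
\[
\cJ(g,\varphi)=\int_M\big(g(\xi)-\varphi(z(\xi))\big)^2\mu(d\xi)+\frac12\int\sum_{\text{hidden }(z,z')\subset\ell}\big(\varphi(z)-\varphi(z')\big)^2\,m(d\ell).
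\]
The next lemma is the Dirichlet principle for reversible chains; see \cite{CPSV2} for its use in Lambertian billiards.

\begin{lemma}\label{l:dir}
We have $\langle g,g-S_\Omega g\rangle_\mu=\cJ(g,u_g)=\min_\varphi\cJ(g,\varphi)$.
\end{lemma}

\begin{proof}
By \eqref{e:santalo} and \eqref{e:rev}, $\cJ(g,\varphi)=\|g\|_2^2-2\langle\varphi,eg\rangle_\sigma+\langle\varphi,(I-P)\varphi\rangle_\sigma$. The operator $I-P$ is nonnegative on $L^2(W,\sigma)$, and $(I-P)u_g=eg$. So the minimum is attained at $u_g$ and equals $\|g\|_2^2-\langle u_g,eg\rangle_\sigma=\|g\|_2^2-\langle S_\Omega g,g\rangle_\mu$.
\end{proof}

\section{Restrictions on reflection laws}\label{s:nec}

\begin{propo}\label{p:split}
For every admissible $\Omega\supset D$ there is a measurable family $(\nu_z)_{z\in W}$ of subprobability measures on $M$ such that
$\rho_\Omega=\int_W\nu_z\otimes\nu_z\;\sigma(dz)$.
\end{propo}

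\begin{proof}
Choose a Borel injection $H:W\to\R$, which we think of as depth. Let $\nu_z$ be the entrance distribution of a ray that starts at $z$ and reaches $D$ without reflecting at a point as deep as $z$. That is, with $y_0=z$,
\[
\nu_z(d\xi)=\sum_{i\ge0}\int_{W^i}\1_{\{H(y_1),\dots,H(y_i)<H(z)\}}\,P(y_0,dy_1)\cdots P(y_{i-1},dy_i)\,e(y_i,d\xi).
\]
The measures $P(z,\cdot)$ have no atoms. Hence the points $z_1,\dots,z_j$ in \eqref{e:paths} are almost everywhere distinct, and $H(z_i)$ is maximal for a unique index $i$. Split the $j$-th term according to the value of $i$. By \eqref{e:rev},
\[
\sigma(dz_1)P(z_1,dz_2)\cdots P(z_{i-1},dz_i)=\sigma(dz_i)P(z_i,dz_{i-1})\cdots P(z_2,dz_1).
\]
So the term with indices $(i,j)$ is the integral, with respect to $\sigma(dz_i)$, of the product of the $(i-1)$-st term of $\nu_{z_i}(d\xi)$ and the $(j-i)$-th term of $\nu_{z_i}(d\xi')$. Now sum over $i-1\ge0$ and $j-i\ge0$.
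\end{proof}

\begin{lemma}\label{l:local}
With $\xi=(x,v)$ and $\xi'=(x',v')$, we have
\[
\int|x-x'|^2\,d\rho_\Omega\le C(d)\diam(\Omega)\vol(\Omega\setminus D).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:dir} with $g(x,v)=x_i$ and $\varphi(z)=z_i$, and sum over the coordinates $i$. This gives
\[
\frac12\int|x-x'|^2\,d\rho_\Omega\le\int_M|x-z(\xi)|^2\,d\mu+\frac12\int\sum_{\text{hidden }(z,z')\subset\ell}|z-z'|^2\,m(d\ell).
\]
On each line, the segments that appear on the right are disjoint subsets of $\Omega\setminus D$, of length at most $\diam(\Omega)$. The claim follows from \eqref{e:vol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (i)]
Normalizing the measures $\nu_z$ in Proposition \ref{p:split}, we can write $\rho_{\Omega_k}=\int\nu\otimes\nu\,Q^k(d\nu)$, where $Q^k$ is a probability measure on the compact space $\cP(M)$. Every subsequence has a further subsequence along which $Q^k$ converges weakly to some $Q$. The map $\nu\mapsto\nu\otimes\nu$ is continuous, so along it $\rho_{\Omega_k}\to\rho:=\int\nu\otimes\nu\,Q(d\nu)$. The marginals of $\rho$ are $\mu$, so $\int\nu\,Q(d\nu)=\mu$.

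By Lemma \ref{l:local}, $x=x'$ holds $\rho$-a.s. Therefore $Q$-a.e.\ $\nu$ has the form $\delta_{x(\nu)}\otimes\bar\nu$ with $\bar\nu\in\cP(\Sp)$, and $x(\nu)$ has law $\sigma$. Let $Q_x$ be the conditional law of $\bar\nu$ given $x(\nu)=x$. Then $\rho$ is the reflection law given by \eqref{e:cp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:mirror}]
By the Cauchy--Schwarz inequality,
\[
\rho_x(v'=v^*)=\int\sum_v\nu(\{v\})\nu(\{v^*\})\,Q_x(d\nu)\le\int\sum_v\nu(\{v\})^2\,Q_x(d\nu)=\rho_x(v'=v).
\]
The two events are disjoint up to a null set, which gives the bound $1/2$. The inequality also shows that $p_2\le p_1$ is necessary. Conversely, let $p_2\le p_1$ and draw $v$ from $\lambda_x$. Take $\nu=\delta_v$, $\nu=(\delta_v+\delta_{v^*})/2$ or $\nu=\lambda_x$ with probabilities $p_1-p_2$, $2p_2$ and $p_3$. This represents the mixture in the form \eqref{e:cp}, and Theorem \ref{t:main} (ii) applies.
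\end{proof}

\begin{proof}[Proof of Corollary \ref{c:tube}]
Let $S$ be the transition operator of $\rho$. It acts separately on each fiber $L^2(\lambda_x)$, where $0\le S\le I$ by \eqref{e:cp}. Let $b(\xi)$ be the probability that a ray arriving along $\xi$ is stopped at $F_1$, now or later. Put $a=b\circ T$ and $j=b-a$. Then $b=1$ over $F_1$, $b=0$ over $F_0$, and $b=Sa$ elsewhere. By Poincar\'e recurrence almost every injected ray is stopped, so $\tau:=\tau(\rho)=\int_{F_1\times\Sp}j\,d\mu$.

Since $j\circ T=-j$, we have $\langle f,j\rangle=\frac12\langle f-f\circ T,j\rangle$ for all $f$. In particular,
\begin{equation}\label{e:flux}
\tfrac12\|j\|_2^2=\langle b,j\rangle=\tau-\int_{(\prt D\setminus(F_0\cup F_1))\times\Sp}Sa\,(a-Sa)\,d\mu\le\tau .
\end{equation}
Let $\varphi$ be a bounded function of $x$ alone, equal to $1$ on $F_1$ and to $0$ on $F_0$. As $Sa-a$ has mean zero on every fiber,
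\[
\tau=\langle\varphi,j\rangle\le\tfrac12\|\varphi-\varphi\circ T\|_2\sqrt{2\tau},\qquad\text{so}\qquad\tau\le\tfrac12\|\varphi-\varphi\circ T\|_2^2 .
\]
For Lambertian reflection $S$ is a projection, so \eqref{e:flux} is an equality, and the function $b$ depends on $x$ alone. Taking that function as $\varphi$ finishes the proof.
\end{proof}

\subsection{Discussion of the results}

Proposition \ref{p:split} does not require $\Omega$ to be close to $D$. So in any limit of prefractal approximations to a bounded fractal domain, the joint law of the exit from and the return to a convex subdomain (contained in all the approximations) is a mixture of i.i.d.\ pairs.

Complete positivity is strictly stronger than positivity of the operator $S$. The following is a version of a classical $5\times5$ example (see \cite{BSM}). Divide the directions into five sets $A_i$, $i\in\mathbb Z/5$, of equal $\lambda_x$-measure. Let a ray from $A_i$ leave in $A_i$ with probability $9/19$ and in each of $A_{i-1},A_{i+1}$ with probability $5/19$, with the cosine distribution inside the chosen set. This law is reversible, and $S\ge0$ because $9+10\cos(4\pi/5)>0$. If \eqref{e:cp} held, almost every $\nu$ would be carried by two neighboring sets, and so would satisfy $\sum_i\nu(A_i)^2\ge2\sum_i\nu(A_i)\nu(A_{i+1})$. Integration would give $9/19\ge10/19$. So this law cannot be made out of cardboard.

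\section{Construction of rough walls}\label{s:suf}

\subsection{Venetian blinds}

The first lemma is a localized, approximate form of Falconer's theorem on sets with prescribed projections \cite{Fa}. We prove it by the classical method, since we need the set to lie in a given ball.

\begin{lemma}\label{l:blind}
Let $B$ be an open ball and let $\cL\subset[B]$ be a Borel set of lines. For every $\eta>0$ there is a compact set $K\subset B$ with $m([K]\triangle\cL)<\eta$.
\end{lemma}

\begin{proof}
Let $\cK$ be the family of sets $\cL\subset[B]$ for which the conclusion holds. It is closed under finite unions and limits in measure, hence under countable unions. A \emph{wedge} is the set $\cW$ of lines whose direction satisfies $y_1(v)y_2(v)<0$, where $y_1,y_2$ are linearly independent linear functionals. We claim that
\begin{equation}\label{e:claim}
[K]\cap\cW\in\cK\qquad\text{for every compact }K\subset B\text{ and every wedge }\cW.
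\end{equation}
The claim implies that $\cK$ is stable under intersection with wedges. In suitable orthonormal coordinates a given direction is $(1,0,\dots,0)$, and the $d-1$ wedges $\{(v_i-tv_1)(v_i+tv_1)<0\}$, $i\geq2$, intersect in a neighborhood of it that shrinks as $t\to0$. Taking for $K$ a small closed ball, we see that every line in $[B]$ has arbitrarily small neighborhoods in $\cK$. So $\cK$ contains all open subsets of $[B]$ and, by regularity of $m$, all Borel subsets.

To prove \eqref{e:claim}, use linear coordinates $(y_1,y_2,w)\in\R\times\R\times\R^{d-2}$. Almost every line has the form $y_2=a+sy_1$, $w=b+s'y_1$. In these parameters $m$ has a continuous positive density, and $\cW=\{s<0\}$. Fix $\eta>0$, and choose $N$ so that the lines in $[B]$ with $|s|>N$ or $|s'|>N$ have measure less than $\eta$.

A \emph{plate} of slope $t$ and width $|I|$ is a set $\{y_1\in I,\ y_2=c+ty_1,\ w\in I'\}$, where $I$ is a compact interval and $I'$ is a compact box. Choose an open set $V$ with $K\subset V\subset B$ and $m([V]\setminus[K])<\eta/2$. Almost every line in $[V]$ meets one of the countably many plates in $V$ with slope $0$ and rational parameters. So there is a finite union $K_0\subset B$ of plates of slope $0$ with $m([K_0]\triangle[K])<\eta$. Let $w_0$ be the sum of their widths.

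Consider the following operation on a plate of slope $t\ge0$, where $t'>t$ and $n\in\N$. Cut $I$ into $n$ equal intervals. Over each of them put the plate of slope $t'$, with the same $I'$, that agrees with the old plate at the midpoint of the interval. The total width is unchanged. As $n\to\infty$ the new set converges to the old one in the Hausdorff metric, so a line that misses the old plate eventually misses the new ones. On the other hand, let a line with $s<0$ cross the relative interior of the old plate at $y_1=p$, and let $p_0$ be the midpoint of the interval containing $p$. The line crosses the hyperplane of the corresponding new plate at $y_1=p'$, where
\[
p'-p_0=\frac{t-s}{t'-s}\,(p-p_0).
\]
Thus $p'$ lies between $p_0$ and $p$, and for large $n$ the $w$-coordinate of the crossing lies in $I'$. So the line eventually meets the new plates.

Fix an integer $k$. Using this operation with large $n$, define successively sets $K_1,\dots,K_k\subset B$, where $K_j$ consists of plates of slope $jN/k$ and total width $w_0$, and
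\[
m([K_{j+1}]\setminus[K_j])<\eta/k,\qquad m\big(([K_j]\cap\cW)\setminus[K_{j+1}]\big)<\eta/k.
\]
Outside a set of lines of measure $2\eta$ we then have $[K_0]\cap\cW\subset[K_k]\subset\bigcap_j[K_j]$.

Given $s\in[0,N]$, pick $j$ with $|s-jN/k|\le N/k$. If a line with this $s$ meets $K_j$, then its intercept $a$ lies in a set of length at most $w_0N/k$. So the lines in $\bigcap_j[K_j]$ with $0\le s\le N$ and $|s'|\le N$ have measure at most $Cw_0N/k$, where $C$ does not depend on $k$. For large $k$ we obtain $m\big([K_k]\triangle([K]\cap\cW)\big)\le5\eta$.
\end{proof}

\begin{lemma}[Selective fog]\label{l:fog}
Let $O$ be a bounded open set, let $\cF$ be a Borel set of lines, and let $\eta>0$. There are a finite union $K\subset O$ of disjoint closed balls and a set $\cN$ of lines with $m(\cN)<\eta$ such that
\begin{enumerate}[(a)]
\item every line in $\cF\setminus\cN$ misses $K$;
\item if $\ell\notin\cF\cup\cN$, then every interval in $\ell\cap(O\setminus K)$ has length less than $\eta$.
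\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_1,B_2,\dots$ be the open balls in $O$ with rational centers and radii. Say that $\ell$ is $N$-covered if every interval of length $\eta$ in $\ell\cap O$ contains a nonempty set $\ell\cap B_j$ with $j\le N$. Every line is $N$-covered for large $N$, because each such interval contains one of finitely many fixed intervals of length $\eta/3$ in $\ell\cap O$. Fix $N$ such that the lines that are not $N$-covered have measure less than $\eta/3$.

Apply Lemma \ref{l:blind} and enlarge the compact sets slightly. This gives open sets $V_j\subset B_j$ such that
\[
m\big([V_j]\triangle([B_j]\setminus\cF)\big)<\eta/(3N),\qquad j\le N.
\]
By Vitali's theorem, almost all of $\bigcup_{j\le N}V_j$ is covered by countably many disjoint closed balls contained in it. By \eqref{e:vol}, almost every line in $[V_j]$ meets one of these balls at a point of $V_j$. A finite subfamily has the same property for all $j\le N$, outside a set of lines of measure less than $\eta/3$. Let $K$ be the union of this subfamily and let $\cN$ be the union of all the exceptional sets.

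A line in $\cF\setminus\cN$ misses every $V_j$, which gives (a). If $\ell\notin\cF\cup\cN$, then an interval of length $\eta$ in $\ell\cap O$ contains a nonempty set $\ell\cap B_j$ with $j\le N$, and hence a point of $K\cap V_j$. This gives (b).
\end{proof}

\subsection{A single cell}

Fix a Borel partition $A_1,\dots,A_q$ of $\Sp$ and a number $\delta\in(0,1/4)$. In this subsection $c$ and $C$ denote positive constants depending only on $d$ and $q$. Let $x_0\in\prt D$ be a \emph{regular} point, that is, a point with a unique supporting hyperplane, and put $n=n(x_0)$. Almost all points are regular. For $R>1$, define the convex sets
\[
\Gamma=\{-tv:\ t\ge0,\ v\in\Sp,\ v\cdot n\ge\delta\},\qquad G=\{y:\ |y|<R,\ \dist(y,\Gamma)<1\}.
\]
We call $G_r=x_0+rG$ a \emph{cell} and $U=G_r\cap\prt D$ its \emph{aperture}. The sets $\prt G_r$ are disjoint for different $r$, so $\sigma(\prt G_r\cap\prt D)=0$ for all but countably many $r$. We use only such $r$. Put $M_U=U\times\Sp$ and $M_\omega=U\times A_\omega$. Let $\ol\Pi g$ be the function on $M_U$ that equals, on each $M_\omega$, the $\mu$-average of $g$ over $M_\omega$.

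\begin{lemma}\label{l:cell}
There is $R_0$, depending only on $d$, $\delta$ and the partition, such that the following holds for every $R\ge R_0$, every regular $x_0$ and all sufficiently small $r$. We have $\sigma(U)\ge cr^{d-1}$, and $|n(x)-n|\le\delta$ a.e.\ on $U$. There is a compact set $K\subset\ol{G_r}\setminus\ol D$ such that $\Omega=(D\cup G_r)\setminus K$ is admissible and
\begin{equation}\label{e:cell}
\int_{M_U}|S_\Omega g-\ol\Pi g|\,d\mu\le C\delta^{1/2}\sigma(U)\qquad\text{whenever }|g|\le1 .
\end{equation}
If $d\ge3$, then $K$ can be chosen so that $\Omega$ is the image of $D$ under a homeomorphism of $\R^d$ supported in any given neighborhood of $\ol{G_r}$.
\end{lemma}

\begin{proof}
Both sides of \eqref{e:cell} scale in the same way. We translate and dilate so that $x_0=0$ and $G_r=G$, and keep the letter $D$ for the dilated domain. It lies in $\{y\cdot n>0\}$. Write $S=S_\Omega$.

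\medskip
\noindent\emph{Step 1: geometry.}
If $y\cdot n\ge0$ then $\dist(y,\Gamma)\ge\delta|y|$. So points of $\ol G$ with $y\cdot n\ge0$ satisfy $|y|\le1/\delta$. Also, $G$ contains the unit ball. For small $r$, the part of $D$ in $B(0,2/\delta)$ is the region above the graph of a convex function on $n^\perp$ with uniformly small gradient. Hence $c\le\sigma(U)\le C\delta^{1-d}$, and $|n(x)-n|\le\delta$ on $U$.

Choose compact sets $A_\omega'\subset A_\omega$ with $\sigma(\Sp\setminus\bigcup_\omega A_\omega')<\delta$, and choose $\beta\in(0,1)$ so that their mutual distances exceed $3\beta$. Assume that $R\ge2/(\delta\beta)$. The \emph{patches}
\[
W_\omega=\{y\in\ol G:\ |y|=R,\ \dist(-y/R,A_\omega')\le\beta\}
\]
are disjoint compact subsets of $\prt G\cap\{y\cdot n<0\}$.

Call $\xi=(x,v)\in M_U$ \emph{good} if $v\cdot n\ge\delta$ and $v\in\bigcup_\omega A_\omega'$. The other rays in $M_U$ have measure at most $C\delta\sigma(U)$. If $\xi\in M_\omega$ is good, then the half-line $x-tv$, $t\geq0$, stays at distance less than $1$ from $\Gamma$. So it leaves $G$ at a point $z_0(\xi)$ with $|z_0(\xi)|=R$. Since $|z_0(\xi)+Rv|\le2|x|\le2/\delta$, we have $z_0(\xi)\in W_\omega$. Moreover $|z_0(\xi)-x|\ge R/2$. Therefore the image under $z_0$ of the restriction of $\mu$ to good rays is bounded by
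\begin{equation}\label{e:dens}
C\sigma(U)R^{1-d}\,\sigma(dz).
\end{equation}

\medskip
\noindent\emph{Step 2: the fog.}
Let $\cF$ consist of the lines that meet $G\cap D$ and the lines that meet some patch in two points. Take $K$ and $\cN$ from Lemma \ref{l:fog}, with $O=G\setminus\ol D$. The number $\eta\in(0,1)$ will be chosen last.

For $d\ge3$ we add stalks. The set $O$ is connected, since each of its points can be moved within $O$, in direction $-n$, to the convex set $G\cap\{y\cdot n<0\}$. As $d\ge3$, the balls of $K$ can be joined to the spherical part of $\prt G$ by disjoint smooth arcs running in $O\setminus K$ and perpendicular to the spheres at their ends. Almost every line misses these arcs. So we can add thin closed tubes around them to $K$, add the lines meeting the tubes to $\cN$, and keep (a), (b) and the bound $m(\cN)<\eta$.

The set $\Omega$ is admissible. For the topological claim, fix $p\in D\cap G$. Both $D$ and $D\cup G$ are star-shaped about $p$, with continuous radial functions. Where these functions differ, the radial segment between the two boundaries lies in $\ol G$. A radial stretching supported near $\ol G$ therefore takes $D$ to $D\cup G$. Each ball with its stalk is a finger pushed in from the wall, and is produced by a further homeomorphism supported near that finger.

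Rays leaving $D$ in $M_U$ return in $M_U$. Rays outside $M_U$ reflect at once from $\prt D$. The line of a ray $\xi\in M_U$ belongs to $\cF$, so by (a),
\begin{equation}\label{e:hit}
z(\xi)=z_0(\xi)\quad\text{for all $\xi\in M_U$ outside a set of measure }C\delta\sigma(U)+\eta,
\end{equation}
where the exceptional set includes all rays that are not good.

\medskip
\noindent\emph{Step 3: light does not pass between classes.}
Fix $\omega$. Let $\psi:\R^d\to[0,1]$ be a Lipschitz function equal to $1$ on $W_\omega$ and to $0$ on the other patches. Its Lipschitz constant $L$ does not depend on $\eta$. Put $\varphi=\psi$ on $\prt\Omega\setminus\ol D$ and $\varphi=0$ on $\prt\Omega\cap\ol D$. By \eqref{e:hit}, the first term of $\cJ(\1_{M_\omega},\varphi)$ is at most $C\delta\sigma(U)+\eta$.

In the second term only lines in $[G]$ matter. Ignoring a null set, there are three cases.
\begin{itemize}
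\item A line in $\cF\setminus\cN$ has no hidden chord, or has exactly one, with both ends in the same patch. It contributes $0$.
\item On a line outside $\cF\cup\cN$, the hidden chords have lengths at most $\eta$ and total length at most $2R$. It contributes at most $2L^2R\eta$.
\item A line in $\cN$ contributes at most $4L^2R^2$.
\end{itemize}
So the second term is at most $2L^2R\eta\,m([G])+4L^2R^2\eta$. For small $\eta$, Lemma \ref{l:dir} yields
\[
\|S\1_{M_\omega}-\1_{M_\omega}\|_2^2\le2\langle\1_{M_\omega},\1_{M_\omega}-S\1_{M_\omega}\rangle\le C\delta\sigma(U).
\]
The function $S\1_{M_\omega}-\1_{M_\omega}$ vanishes off $M_U$ and $S$ is symmetric. Hence $|\int_{M_\omega}(Sg-g)\,d\mu|\le C\delta^{1/2}\sigma(U)$ for $|g|\le1$. Summing over $\omega$,
\begin{equation}\label{e:keep}
\int_{M_U}|\ol\Pi Sg-\ol\Pi g|\,d\mu\le C\delta^{1/2}\sigma(U).
\end{equation}

\medskip
\noindent\emph{Step 4: light is mixed within each class.}
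We may assume that $g$ vanishes off $M_U$. Let $u=u_g$, extended by $0$ to the parts of the patches covered by stalks. Then $|u|\le1$ and $\cJ(g,u)\le\cJ(g,0)\le\sigma(U)$. Almost every pair $z,z'\in W_\omega$ whose line is not in $\cN$ is the pair of ends of a hidden chord.

Parametrize lines by their two intersections with the sphere $\{|y|=R\}$. By \eqref{e:santalo} for the ball, $m$ has density $\gamma|z-z'|^{3-d}/(4R^2)$ with respect to $\sigma\otimes\sigma$. This is at least $cR^{1/2-d}$ when $|z-z'|\ge R^{1/2}$. The pairs with $|z-z'|<R^{1/2}$ have $\sigma\otimes\sigma$-measure at most $CR^{3(d-1)/2}$. Therefore
\begin{align*}
R^{2-2d}\sum_\omega\iint_{W_\omega^2}(u(z)-u(z'))^2\,d\sigma\,d\sigma
&\le CR^{3/2-d}(\sigma(U)+\eta)+CR^{(1-d)/2}\\
&\le C\delta^{1-d}R^{-1/2}.
\end{align*}
We choose $R_0\ge2/(\delta\beta)$ so that the last expression is at most $\delta$ for $R\ge R_0$. Take $\eta\le\delta\sigma(U)$. Then \eqref{e:u}, \eqref{e:dens} and \eqref{e:hit} give
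\[
\iint_{M_\omega^2}(Sg(\xi)-Sg(\xi'))^2\,\mu(d\xi)\mu(d\xi')\le C\delta\sigma(U)^2 .
\]
By the Cauchy--Schwarz inequality, the left side is at least $\big(\int_{M_\omega}|Sg-\ol\Pi Sg|\,d\mu\big)^2$. This and \eqref{e:keep} prove \eqref{e:cell}.
\end{proof}

\subsection{Covering the boundary}

Call $\alpha:M\to\{1,\dots,q\}$ a \emph{simple labeling} if almost all of $\prt D$ is covered by finitely many disjoint relatively open sets $Z_i$, over each of which $\alpha(x,v)$ is a Borel function of $v$ alone. Let $\Pi_\alpha g(x,v)$ be the $\lambda_x$-average of $g(x,\cdot)$ over $\{v':\alpha(x,v')=\alpha(x,v)\}$.

Call an admissible set $\Omega\supset D$ \emph{$\varepsilon$-close} if it lies in the $\varepsilon$-neighborhood of $D$ and, in case $d\ge3$, is the image of $D$ under a homeomorphism of $\R^d$ that moves no point by more than $\varepsilon$.

\begin{propo}\label{p:cover}
For every simple labeling $\alpha$ there are $1/k$-close sets $\Omega_k$ such that $S_{\Omega_k}g\to\Pi_\alpha g$ in $L^1(\mu)$ for all $g\in L^1(\mu)$.
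\end{propo}

\begin{proof}
Fix $\delta$, and take $R$ so large that Lemma \ref{l:cell} applies to each of the finitely many partitions of $\Sp$ defined by $\alpha$. We choose cells in generations. Suppose that finitely many cells with disjoint closures have been chosen, and let $Z$ be the part of $\bigcup_i Z_i$ outside these closures.

Consider the closed balls $\ol B(x_0,Rr)$ with the following properties: $x_0\in Z$ is regular, $r$ is allowed by Lemma \ref{l:cell}, $Rr<\delta$, the ball misses the closures of the earlier cells, and its trace on $\prt D$ lies in a single $Z_i$. Almost every point of $Z$ is the center of arbitrarily small balls of this kind. By Vitali's covering theorem for Radon measures \cite[Thm.~2.8]{Ma}, finitely many disjoint ones cover at least half of the measure of $Z$. Put the cell $x_0+rG$ in each of them. By convexity, $\sigma(\prt D\cap\ol B(x_0,Rr))\le C(Rr)^{d-1}$. So the new apertures cover a fraction at least $cR^{1-d}$ of $Z$. After finitely many generations, the apertures cover $\prt D$ up to measure $\delta$.

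Attach all the cells to $D$ and remove from each its set $K$. The closures of the cells are disjoint, so the resulting set $\Omega$ is admissible and $3\delta$-close, and \eqref{e:cell} holds for every aperture.

Let $g$ be Lipschitz with $|g|\le1$. We compare $\ol\Pi g$ with $\Pi_\alpha g$ on one aperture $U$. For $x\in U$, the numbers $p_\omega(x)=\lambda_x(A_\omega)$ and $g_\omega(x)=\int_{A_\omega}g(x,v)\lambda_x(dv)$ differ from their values at $x_0$ by at most $C_g\delta$. Choose $t_\omega\in[-1,1]$ with $g_\omega(x_0)=t_\omega p_\omega(x_0)$. Then
\[
\int_{M_\omega}|\Pi_\alpha g-t_\omega|\,d\mu=\int_U|g_\omega-t_\omega p_\omega|\,d\sigma\le2C_g\delta\sigma(U).
\]
The same bound holds for $\ol\Pi g$, which on $M_\omega$ is the average of $\Pi_\alpha g$. Summing over $\omega$ and over the apertures, we get $\|S_\Omega g-\Pi_\alpha g\|_1\le C_g'\delta^{1/2}$. Take $\delta=1/(5k)$. The convergence extends to all $g\in L^1(\mu)$ because the operators are contractions.
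\end{proof}

\subsection{General laws}

Let $S$ be a Markov operator preserving $\mu$. Denote by $\bP_S$ the law on $M^\N$ of $(\xi_1,\xi_1',\xi_2,\dots)$, where $\xi_1$ has law $\mu$, the step from $\xi_j$ to $\xi_j'$ is governed by $S$, and $\xi_{j+1}=T\xi_j'$. Write $Tg=g\circ T$. For $\Phi=\prod_{i\le j}g_i(\xi_i)g_i'(\xi_i')$ with continuous factors,
\begin{equation}\label{e:iter}
\int\Phi\,d\bP_S=\int g_1S\big(g_1'\,T\big(g_2S(\cdots g_jSg_j')\big)\big)\,d\mu .
\end{equation}
Hence strong convergence $S_k\to S$ in $L^1(\mu)$ implies weak convergence $\bP_{S_k}\to\bP_S$.

Let $\cA$ be the set of weak limits of sequences $\bP_{S_{\Omega_k}}$, where $\Omega_k$ is $1/k$-close. A diagonal argument shows that $\cA$ is weakly closed. By Proposition \ref{p:cover}, it contains $\bP_{\Pi_\alpha}$ for every simple labeling $\alpha$. Strong limits of the projections $\Pi_\alpha$ are again projections, so a different argument is needed to go further. We will use random labels.

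\begin{lemma}\label{l:random}
Let $\varepsilon>0$, let $f_1,\dots,f_q:M\to[\varepsilon,1]$ be Borel functions with sum $1$, and put $F_\omega(x)=\int f_\omega(x,v)\lambda_x(dv)$. Let $S$ be the operator of the reflection law whose density with respect to $\lambda_x\otimes\lambda_x$ is
\begin{equation}\label{e:finite}
\theta(x;v,v')=\sum_\omega\frac{f_\omega(x,v)f_\omega(x,v')}{F_\omega(x)} .
\end{equation}
Then $\bP_S\in\cA$.
\end{lemma}

\begin{proof}
Take nested finite product partitions of $M=\prt D\times\Sp$, with mesh tending to $0$, whose pieces in $\prt D$ have $\sigma$-null relative boundaries. Give the elements of the $k$-th partition independent random labels, choosing $\omega$ with probability equal to the $\mu$-average of $f_\omega$ over the element. This defines a random simple labeling $\alpha_k$. By martingale convergence, $\mathbb P(\alpha_k(\xi)=\omega)\to f_\omega(\xi)$ for $\mu$-a.e.\ $\xi$. Distinct points eventually lie in distinct elements. So the following holds.

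\smallskip
$(*)$ If $\zeta_1,\dots,\zeta_p$ are distinct points outside a fixed $\mu$-null set, then the labels $\alpha_k(\zeta_1),\dots,\alpha_k(\zeta_p)$ converge in law to independent variables with distributions $(f_\omega(\zeta_i))_\omega$.
\smallskip

Put $F^k_\omega(x)=\lambda_x(\{v:\alpha_k(x,v)=\omega\})$. Expanding the square and using $(*)$ with $p=2$, we get $\E\int(F^k_\omega-F_\omega)^2d\sigma\to0$. Let $\wt S_k$ be the operator with density
\[
\theta_k(x;v,v')=\sum_\omega\frac{\1\{\alpha_k(x,v)=\alpha_k(x,v')=\omega\}}{F_\omega(x)}\le\frac1\varepsilon .
\]
The density of $\Pi_{\alpha_k}$ is the same expression with $F^k_\omega$ in place of $F_\omega$. So for $|g|\le1$,
\[
\|\Pi_{\alpha_k}g-\wt S_kg\|_1\le\varepsilon^{-1}\sum_\omega\int|F^k_\omega-F_\omega|\,d\sigma .
\]
Both operators have norm at most $1/\varepsilon$ on $L^1$ and on $L^\infty$. Replacing the factors in \eqref{e:iter} one at a time, we find that $\int\Phi\,d\bP_{\Pi_{\alpha_k}}-X_k\to0$ in probability, where
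\[
X_k=\int\Phi\prod_{i\le j}\theta_k(x_i;v_i,v_i')\,d\Lambda .
\]
Here $\xi_i=(x_i,v_i)$, $\xi_i'=(x_i,v_i')$, and $\Lambda$ is the stationary path law of the ordinary Lambertian billiard in $D$.

Under $\Lambda$ each ray has law $\mu$. The $2j$ rays are a.s.\ distinct, because $v_{i+1}=-v_i'$ and each $v_i'$ has a nonatomic law given the past. Likewise, the $4j$ rays of two independent paths are a.s.\ distinct. By $(*)$ and bounded convergence, $\E X_k\to X$ and $\E X_k^2\to X^2$, where
\[
X=\int\Phi\prod_{i\le j}\theta(x_i;v_i,v_i')\,d\Lambda=\int\Phi\,d\bP_S .
\]
Thus $\int\Phi\,d\bP_{\Pi_{\alpha_k}}\to\int\Phi\,d\bP_S$ in probability. Along a subsequence this holds almost surely for all $\Phi$ in a countable convergence-determining family. Fixing one realization, we see that $\bP_S$ is a weak limit of elements of $\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (ii)]
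First, Lemma \ref{l:random} remains true if the functions $f_\omega$ are only nonnegative, with the convention $0/0=0$. Indeed, replace $f_\omega$ by $(1-q\varepsilon)f_\omega+\varepsilon$ and let $\varepsilon\to0$. The densities \eqref{e:finite} converge almost everywhere, hence in $L^1$ by Scheff\'e's lemma, so the operators converge strongly.

Now let $S$ be the operator of a law of the form \eqref{e:cp}. Put $\widehat Q(dx,d\nu)=\sigma(dx)Q_x(d\nu)$ and
\[
\mathsf Bg(x,\nu)=\int g(x,v)\,\nu(dv).
\]
Since $\int\nu\,Q_x(d\nu)=\lambda_x$, Jensen's inequality shows that $\mathsf B$ is a contraction from $L^2(\mu)$ to $L^2(\widehat Q)$. Formula \eqref{e:cp} says that $S=\mathsf B^*\mathsf B$.

Take nested finite partitions of $\cP(\Sp)$ that generate its Borel $\sigma$-field. Let $\mathsf E_k$ be the conditional expectation given $x$ and the element of the $k$-th partition containing $\nu$. Then $\mathsf E_k\to I$ strongly. So the Markov operators $S_k=\mathsf B^*\mathsf E_k\mathsf B$ converge to $S$ strongly in $L^2(\mu)$, and hence in $L^1(\mu)$. If $Y_1,\dots,Y_q$ is the $k$-th partition, define $f_\omega$ by
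\[
f_\omega(x,v)\,\lambda_x(dv)=\int_{Y_\omega}\nu(dv)\,Q_x(d\nu).
\]
Then $\sum_\omega f_\omega=1$, $F_\omega(x)=Q_x(Y_\omega)$, and $S_k$ has the density \eqref{e:finite}. Hence $\bP_{S_k}\in\cA$, and so $\bP_S\in\cA$.

This is the assertion of the theorem when $\xi_1$ has law $\mu$. It follows at once for initial laws with a continuous density with respect to $\mu$. For a general density, approximate it in $L^1(\mu)$ by continuous ones; this changes all the path laws by a uniformly small amount in total variation.
\end{proof}

\subsection{Discussion of the results}

The two halves of the proof describe the same mechanism. By Proposition \ref{p:split}, a matte wall acts as if it sent each ray to a hidden location and then released it with a law depending only on that location. Lemma \ref{l:cell} shows that such locations can be built and insulated from one another.

Theorem \ref{t:main} also bears on the question asked in \cite{BT}. Let $D$ be a cylinder of radius $1$ and length $s$. Choose retroreflection on its side and Lambertian reflection on its ends, and regard one end as the opening. A ray emitted by the back wall either flies directly to the opening, or returns to its starting point and is emitted again. So all the light leaves at an angle of at most $\arctan(2/s)$ with the axis. By Theorem \ref{t:main} (ii), in every dimension a straight tube with suitably rough cardboard walls does the same with probability arbitrarily close to one.

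Our construction is qualitative, and we have not estimated the number of scales or reflections needed for a given accuracy. In the plane our walls contain islands, because a stalk blocks a set of lines of positive measure. We do not know whether every completely positive law can be obtained there with $\prt\Omega_k$ a Jordan curve.

\end{document}
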